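\documentclass[a4paper,11pt,reqno]{article}
\usepackage[body=16cm,top=3cm,bottom=4cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}^2}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sA}{\mathscr{A}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{A sharp quantitative support theorem for gPAM}
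\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the generalised parabolic Anderson model (gPAM) with white noise on the two-dimensional torus. By the support theorem of Chouk and Friz, its solution stays $\eps$-close to any solution of the controlled equation with positive probability. We determine the size of this probability in the $\alpha$-H\"older norm, for every $\alpha\in(0,1)$. Under mild conditions on the centre, its logarithm is asymptotic to a multiple of $\eps^{-2/(1-\alpha)}|\log\eps|^{(2-\alpha)/(1-\alpha)}$, and we identify the multiple by a variational formula. The logarithmic factor is caused by the renormalisation.
\end{abstract}
\tableofcontents

\section{Introduction}
Regularity structures \cite{Hai} and paracontrolled distributions \cite{GIP} construct solutions of singular stochastic partial differential equations (SPDEs) as continuous functions of a renormalised enhancement of the noise. One of the simplest equations that needs such a construction is gPAM,
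\begin{equation}\label{eq:gpam}
\sL u=f(u)\xi,\qquad u(0)=u_0,\qquad \sL=\partial_t-\Delta,
\end{equation}
on $\TT=\RR^2/\mathbb Z^2$. Here $f\in C^3(\RR)$ and $\xi$ is spatial white noise with zero spatial mean. Its Cameron--Martin space $\cH$ consists of the zero-mean functions in $L^2(\TT)$. For $h\in\cH$ and $c\in\RR$, let $v=\sS(u_0,h,c)$ be the mild solution of
\begin{equation}\label{eq:skeleton}
\sL v=f(v)h-cf'(v)f(v),\qquad v(0)=u_0 .
\end{equation}
The solution $u$ of \eqref{eq:gpam} is the limit of $\sS(u_0,\xi_N,c_N)$, where $\xi_N$ is a mollification of $\xi$ and $c_N$ diverges logarithmically; see Section~\ref{sec:moll}.

Chouk and Friz \cite{CF} proved the analogue for \eqref{eq:gpam} of the Stroock--Varadhan theorem \cite{SV}. For $\alpha\in(2/3,1)$, and assuming that $u$ does not explode, the support of its law in the $\alpha$-H\"older topology is the closure of $\{\sS(u_0,h,c):h\in\cH,\ c>0\}$. The difficult inclusion states that
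\begin{equation}\label{eq:CF}
\PP\big(\|u-v\|_{\alpha,T}\le\eps\big)>0\qquad\text{for all }\eps>0\text{ and }v=\sS(u_0,h,c).
\end{equation}
Here $\|w\|_{\alpha,T}=\sup_{t\le T}(\|w(t)\|_{L^\infty}+[w(t)]_\alpha)$, and $[\cdot]_\alpha$ is the H\"older seminorm for the Euclidean distance. Our purpose is to replace \eqref{eq:CF} by exact logarithmic asymptotics.

\medskip
Support theorems have since been obtained for $\Phi^4_2$ and Wick powers \cite{TW,Mat}, and by Hairer and Sch\"onbauer \cite{HS} for a large class of subcritical equations; see also \cite{HsL} for the Anderson Hamiltonian. These results are qualitative. Quantitative versions belong to the theory of small ball probabilities \cite{LS}. They are known for Gaussian rough paths \cite{Sal} and for SPDEs that need no renormalisation. In particular, Athreya, Joseph and Mueller \cite{AJM} proved two-sided bounds for the one-dimensional stochastic heat equation and asked whether a small ball constant exists; see \cite{KKM} for later progress. To our knowledge, neither the order nor the constant was known for gPAM, even when $f(u)=u$.

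\medskip
The constant involves the best constant in an interpolation inequality. Let $P_s=e^{s\Delta}$ and
\[
p=\frac{2-\alpha}{1-\alpha}.
\]
For $0\le b\le a$ set
\begin{equation}\label{eq:sigma}
\cN_{a,b}(\psi)=\max\Big\{a[\psi]_\alpha,\ b\sup_{s>0}[\psi-P_s\psi]_\alpha\Big\},\qquad
\sigma(a,b)=\inf_\psi\frac{\cN_{a,b}(\psi)^{\frac2{1-\alpha}}\|\Delta\psi\|_{L^2}^2}{\|\nabla\psi\|_{L^2}^{2p}},
\end{equation}
where $\psi$ ranges over the non-constant functions in $C^\infty(\TT)$. The function $\sigma$ is continuous and comparable to $a^{2/(1-\alpha)}$ (Lemma~\ref{lem:cell}). To a solution $v$ of \eqref{eq:skeleton} on $[0,T]$ we attach
\[
a(x)=\max_{t\le T}|f(v(t,x))|,\qquad b(x)=|f(u_0(x))|,\qquad \sigma_v(x)=\sigma(a(x),b(x)),
\]
and the open set $\sD=\{x:\ t\mapsto f'(v(t,x))\text{ is not constant}\}$. Finally, let
\begin{equation}\label{eq:J}
J(v)=\inf_{\rho\in\sA}\int_{\TT}\sigma_v\rho^p,\qquad
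\sA=\Big\{0\le\rho\in L^1(\TT):\ \rho=1\text{ a.e. on }\sD,\ \int_{\TT}f'(u_0)(\rho-1)=0\Big\}.
\end{equation}
We call $v$ \emph{stationary} if $v(t)=u_0$ for all $t$. We write $\cC^{0,\gamma}$ for the closure of the smooth functions in the H\"older space $\cC^\gamma(\TT)$. Explosion is allowed: if $u$ does not exist on $[0,T]$, we put $\|u-v\|_{\alpha,T}=\infty$.

\begin{theorem}\label{th:main}
Let $T>0$, $\alpha\in(0,1)$, $f\in C^3(\RR)$, and $u_0\in\cC^{0,\gamma}$ for some $\gamma\in(2/3,1)$ with $\gamma\ge\alpha$. Let $h\in\cH$ and $c\in\RR$ be such that $v=\sS(u_0,h,c)$ exists on $[0,T]$. Define $J_\eps$ by
\[
\PP\big(\|u-v\|_{\alpha,T}\le\eps\big)=\exp\Big(-\frac{J_\eps}2\,\eps^{-\frac2{1-\alpha}}\Big(\frac{|\log\eps|}{2\pi(1-\alpha)}\Big)^{p}\,\Big).
\]
Then the following statements hold as $\eps\to0$.
\begin{enumerate}
\item[(i)] We always have
\[
\int_{\sD}\sigma_v\le\liminf J_\eps\le\limsup J_\eps\le\int_{\TT}\sigma_v<\infty .
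\]
The left-hand side is positive whenever $\sD\ne\emptyset$.
\item[(ii)] Assume that $a>0$ everywhere. Then $\liminf J_\eps\ge J(v)$, and
\[
\lim J_\eps=J(v)
\]
if $v$ is not stationary, or if $f$ is affine, or if $v$ is constant and $f'(u_0)\neq0$. Moreover, $J(v)=0$ if and only if $v=\sS(u_0,h',c')$ for some $h'\in\cH$ and some $c'\ne c$.
\item[(iii)] If $v$ is not stationary and $f$ is affine on no interval, then $\lim J_\eps=\int_{\TT}\sigma_v>0$.
\end{enumerate}
None of this depends on the finite part of the renormalisation constant.
\end{theorem}

Part (i) contains \eqref{eq:CF}, and its proof does not use the earlier support theorems. For the linear equation, the infimum in \eqref{eq:J} can be computed.

\begin{corollary}\label{cor:pam}
If $f(u)=u$ and $u_0>0$, then $\lim J_\eps=\big(\int_{\TT}\sigma_v^{\alpha-1}\big)^{-1/(1-\alpha)}$ for all $h\in\cH$ and $c\in\RR$.
\end{corollary}

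Counting Fourier modes, as one does for a Gaussian field, suggests the order $\eps^{-2/(1-\alpha)}$ with no logarithm. The extra factor is the cost of a fast oscillation which the noise must develop to balance the counterterm. Such oscillations were introduced in \cite{CF} to prove \eqref{eq:CF}. By (ii), their cost is visible at this order exactly when the constant $c$ can be read off from $v$.

Some cases remain open. For a general stationary $v$, and for a $v$ whose function $a$ has zeros when $f$ is affine on some interval, we obtain the bounds above but not the limit. When the limit is zero we do not find the true order. We do not treat the supremum norm, and we have no closed form for $\sigma$.

\medskip
The proof uses several known devices. We change the unknown by the flow of $f$, following Doss and Sussmann \cite{Dos,Sus}; for $f(u)=u$ this is the transformation of Hairer and Labb\'e \cite{HL}. Gaussian isoperimetry reduces the upper bound on the probability to a deterministic problem, in the spirit of \cite{FO}. We analyse that problem with Young measures on micropatterns, an idea of Alberti and M\"uller \cite{AM}.

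\section{Estimates for the parabolic Anderson equation}
From now on the data of Theorem~\ref{th:main} are fixed, and implicit constants may depend on them. We set
\[
\beta=\alpha/2,\qquad\kappa=\min(\alpha,1-\alpha)/20 .
\]

\subsection{Besov spaces and paraproducts}
Let $\Delta_j$ be the Littlewood--Paley blocks and $B^s_q=B^s_{q,\infty}(\TT)$. We write $\|\cdot\|_s$ for the norm of $\cC^s=B^s_\infty$; for $s=\alpha$ we use the equivalent norm $\|\cdot\|_{L^\infty}+[\cdot]_\alpha$. Functions on $\TT$ are identified with periodic functions on $\RR^2$. Let $K=(-\Delta)^{-1}$ on zero-mean distributions and $\cI F(t)=\int_0^tP_{t-\tau}F(\tau)\dd\tau$.

We use the standard embedding, interpolation and composition estimates, and the following bounds \cite{BCD,GIP}. If $s<0<s+s'$, then Bony's paraproduct satisfies
\begin{equation}\label{eq:bony}
\|g\prec d\|_s\lesssim\|g\|_{L^\infty}\|d\|_s,\quad
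\|gd-g\prec d\|_{s+s'}\lesssim\|g\|_{s'}\|d\|_s,\quad
\|gd\|_{B^s_q}\lesssim\|g\|_{B^{s'}_q}\|d\|_s .
\end{equation}
For $t\le T$, $s'\ge s$ and $0\le\omega<1$, the Schauder estimates are
\begin{equation}\label{eq:schauder}
\|P_tg\|_{B^{s'}_q}\lesssim t^{-\frac{s'-s}2}\|g\|_{B^s_q},\qquad
\|\cI F(t)\|_{B^{s+2}_q}\lesssim t^{-\omega}\sup_{\tau\le t}\tau^\omega\|F(\tau)\|_{B^s_q}.
\end{equation}

\subsection{The mollified equation and a change of unknown}\label{sec:moll}
Frequencies $n$ range over $2\pi\mathbb Z^2$. Fix a radial $\phi\in C_c^\infty(\RR^2;[0,1])$ equal to $1$ on the unit ball, and an arbitrary $c_0\in\RR$. Put
\[
g_N=\phi(D/N)g,\qquad c_N=c_0+\sum_{n\ne0}\frac{\phi(n/N)^2}{|n|^2}.
\]
We use the following result of \cite{GIP,Hai}; the absence of explosion is proved in \cite{CFG}, and for bounded $f$ in \cite{CFW,SZZ}.

\begin{theorem}\label{th:gip}
If $f\in C^3_c(\RR)$, then $u_N=\sS(u_0,\xi_N,c_N)$ converges in probability in $C([0,T],\cC^\gamma)$ to a limit $u$, which does not depend on $\phi$.
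\end{theorem}

For general $f$, the solution is defined by truncating $f$, up to the time at which it becomes unbounded. For $\eps<1$, the event in Theorem~\ref{th:main} only involves $f$ on a bounded neighbourhood of the range of $v$. We may and do assume that $f\in C^3_c$.

Since $\|P_tg\|_\alpha\lesssim t^{-(1+\alpha)/2}\|g\|_{L^2}$, Picard iteration shows that $\sS(u_0,h,c)$ exists in $C([0,T],\cC^\alpha)$ and depends continuously on $h\in\cH$. For smooth $h$ it is a classical solution for $t>0$.

Let $\Phi(s,y)$ be the flow given by $\partial_s\Phi=f(\Phi)$, $\Phi(0,y)=y$. Subscripts $1,2$ denote partial derivatives. Set
\[
\Gamma(s,y)=\log\Phi_2(s,y)=\int_0^sf'(\Phi(s',y))\dd s' .
\]
Then $\Phi\in C^3$, $\Gamma_1=f'(\Phi)\in C^2$, $\Gamma_2\in C^1$ and $f(\Phi)=\Phi_2f(y)$. Also $|\Gamma|+|\Gamma_2|\lesssim|s|$ for bounded $s$.

Let $X,k$ be smooth functions of $x$, let $C\in\RR$, and write $\sS(u_0,k-\Delta X,C)=\Phi(X,y)$. By the chain rule,
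\begin{equation}\label{eq:y}
\sL y=G(X,y)+f(y)\big(k+\Gamma_1(|\nabla X|^2-C)\big),\qquad
G(X,y)=\Gamma_2|\nabla y|^2+2\Gamma_1\nabla X\cdot\nabla y,
\end{equation}
where $\Gamma_1,\Gamma_2$ are evaluated at $(X,y)$. We call any $y$ obtained in this way an \emph{$X$-transform}. With
\[
\omega_0=(2-\kappa-\alpha)/2,\qquad\omega_1=(1+2\kappa-\alpha)/2,
\]
every $X$-transform satisfies $\sup_tt^{\omega_0}\|y(t)\|_{2-\kappa}<\infty$, by \eqref{eq:schauder} for the original equation. The next lemma makes this bound uniform.

\begin{lemma}\label{lem:apriori}
Let $q\in\{2,\infty\}$ and let $y$ be an $X$-transform. Suppose that on $[0,T_1]\subset[0,T]$
\[
\|X\|_{1-\kappa}+\|y(t)\|_\alpha\le B,\qquad\|\sL y(t)-G(X,y(t))\|_{B_q^{-\kappa}}\le R .
\]
Then, on the same interval,
\[
\|y(t)\|_{B^{2-\kappa}_q}\lesssim_Bt^{-\omega_0}+R,\qquad
\|G(X,y(t))\|_{B^{-\kappa}_q}\lesssim_B\|X\|_{L^\infty}(t^{-2\omega_1}+R)+t^{-\omega_1}+R^{1/2}.
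\]
\end{lemma}
\begin{proof}
Let $n(t)=\|y(t)\|_{B_q^{2-\kappa}}$ and $\vartheta=\omega_1/\omega_0$. We have $\vartheta<1/2$ because $5\kappa<\alpha$. Interpolation with $\cC^\alpha$ bounds $y$ in $B^{1+2\kappa}_{q/\vartheta}$ by a multiple of $n^\vartheta$. Hence $\|\nabla y\|_{L^{2q}}+\|\nabla y\|_{B^{2\kappa}_q}\lesssim n^\vartheta$. By \eqref{eq:bony}, $\Gamma_1\nabla X$ is bounded in $\cC^{-\kappa}$, and
\[
\|G(X,y)\|_{B_q^{-\kappa}}\lesssim\|X\|_{L^\infty}n^{2\vartheta}+n^\vartheta .
\]
The number $m=\sup_tn(t)/(t^{-\omega_0}+R)$ is finite. Duhamel's formula and \eqref{eq:schauder} give $m\lesssim1+m^{2\vartheta}$, so $m\lesssim1$. Both claims follow.
\end{proof}

We also need a stability estimate, in which the data are compared in norms much weaker than those in which they are bounded. It is proved in the Appendix.

\begin{lemma}\label{lem:stab}
Let $y$ be an $X$-transform and $\bar y$ an $\bar X$-transform such that, on $[0,T_1]\subset[0,T]$,
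\[
\sL y=G(X,y)+f(y)\Gamma_1(X,y)W+S,\qquad \sL\bar y=G(\bar X,\bar y)+f(\bar y)\Gamma_1(\bar X,\bar y)\bar W .
\]
Suppose that the norms of $X,\bar X$ in $\cC^{1-\kappa}$, of $W,\bar W,S(t)$ in $\cC^{-\kappa}$ and of $y(t),\bar y(t)$ in $\cC^\alpha$ are at most $B$. Then $z=y-\bar y$ satisfies
\[
\sup_{t\le T_1}\|z(t)-P_tz(0)\|_\alpha\lesssim_B\delta:=\|z(0)\|_\beta+\|X-\bar X\|_\beta+\|W-\bar W\|_{\beta-1}+\sup_{t\le T_1}\|S(t)\|_{-\kappa}.
\]
\end{lemma}

\subsection{The high frequencies of the noise}
Let $\Lambda\ge2$ and $\lambda(n)=\min(1,|n|/\Lambda)^2$. For a zero-mean white noise $\zeta$ and $N\ge\Lambda$, define
\[
Z_N=K\lambda(D)\zeta_N,\qquad c^\Lambda=c_0+\sum_{n\neq0}\frac{1-\lambda(n)^2}{|n|^2}=\frac{\log\Lambda}{2\pi}+O(1),\qquad W_N=|\nabla Z_N|^2-c_N+c^\Lambda .
\]
Note that $\EE|\nabla Z_N(x)|^2=c_N-c^\Lambda$, so that $W_N$ belongs to the second Wiener chaos.

\begin{lemma}\label{lem:stoch}
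Let $0<\theta<s<1$ and $2/q<s-\theta$. Uniformly in $N$, $\Lambda$ and deterministic vector fields $g$,
\begin{gather*}
\EE\|Z_N\|_{L^\infty}\lesssim\Lambda^{-1}\sqrt{\log\Lambda},\qquad\EE\|Z_N\|_s\lesssim\Lambda^{s-1}\sqrt{\log\Lambda},\\
\EE\|W_N\|_{-s}\lesssim\Lambda^{-\theta},\qquad\EE\|g\cdot\nabla Z_N\|_{-s}\lesssim\Lambda^{-\theta}\|g\|_{L^q}.
\end{gather*}
\end{lemma}
\begin{proof}
Suppose that $F$ lies in the chaos of order $m\le2$ and that $\EE|\Delta_jF(x)|^2\le v_j^2$ for all $x$. Bernstein's inequality in $L^{j+3}$ and hypercontractivity give $\EE\|\Delta_jF\|_{L^\infty}\lesssim(j+2)^{m/2}v_j$. It remains to find $v_j$ in each case and to sum over $j$.

For $Z_N$ we can take $v_j\simeq2^{-j}\min(1,2^j/\Lambda)^2$.

Next, $\lambda(n)^2|n|^{-2}\lesssim(\Lambda+|n|)^{-2}$. By Wick's theorem, the Fourier coefficients of $W_N$ are orthogonal, with variance at most a multiple of
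\[
\sum_{n_1+n_2=n}(\Lambda+|n_1|)^{-2}(\Lambda+|n_2|)^{-2}\lesssim\frac{\log(2+|n|/\Lambda)}{(\Lambda+|n|)^2}\lesssim\Lambda^{-2\theta}(1+|n|)^{2\theta-2}.
\]
So we can take $v_j\simeq\Lambda^{-\theta}2^{j\theta}$.

Finally, let $k_j$ be the kernel of $\Delta_j$, let $\varphi=g\,k_j(x-\cdot)$, and let $1/r=1-\theta/2$. By the H\"older and Hausdorff--Young inequalities,
\[
\EE|\Delta_j(g\cdot\nabla Z_N)(x)|^2\lesssim\sum_n\frac{|\hat\varphi(n)|^2}{(\Lambda+|n|)^2}\lesssim\Lambda^{-2\theta}\|\varphi\|_{L^r}^2\lesssim\Lambda^{-2\theta}2^{2j(\theta+2/q)}\|g\|_{L^q}^2.\qedhere
\]
\end{proof}

\section{Quantitative support theorem}
\subsection{The strategy and the cell problem}
We use three large parameters,
\begin{equation}\label{eq:scales}
L=\frac{|\log\eps|}{2\pi(1-\alpha)},\qquad M=\Big(\frac{\sqrt L}{\eps}\Big)^{\frac1{1-\alpha}},\qquad\Lambda=ML^{1/4}.
\end{equation}
They satisfy $c^\Lambda/L\to1$, $\Lambda^2=o(M^2L)$ and $\Lambda^{\alpha-1}\sqrt L=o(\eps)$. The probability in Theorem~\ref{th:main} equals $\exp(-J_\eps M^2L/2)$.

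Here is the idea. To keep $u$ close to $v$, one first suppresses the frequencies of the noise below $\Lambda$, at a negligible cost of order $\Lambda^2$. This leaves a part $c^\Lambda\approx L$ of the counterterm uncompensated. Adding $-\Delta Y$ to the noise, with $Y(x)=\sqrt LM^{-1}\psi(Mx)$, restores an amount $L|\nabla\psi|^2$, at a cost of $M^2L|\Delta\psi|^2/2$ per unit area. It moves the solution by about $f(v)Y-f(u_0)P_tY$, and $[Y]_\alpha=\eps[\psi]_\alpha$. This leads to \eqref{eq:sigma}. The function $\rho$ in \eqref{eq:J} is the local average of $|\nabla\psi|^2$. Outside $\sD$ it need not equal $1$, because a slowly varying shift of the noise can make up the difference.

The rest of this subsection contains the tools that make this rigorous. The first one allows us to glue profiles together.

\begin{lemma}\label{lem:patch}
Let $(\chi_i)$ be bounded functions on $\RR^2$ with $\chi_i\chi_j=0$ for $i\neq j$ and $\sum_i|\chi_i(z)-\chi_i(z')|\le\eta|z-z'|^\alpha$. Let $\|g_i\|_{L^\infty}\le B$ and $g=\sum_i\chi_ig_i$. Then
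\[
[g]_\alpha\le\sup_i\|\chi_i\|_{L^\infty}[g_i]_\alpha+\eta B,\qquad
\sup_{s>0}\Big[P_sg-\sum_i\chi_iP_sg_i\Big]_\alpha\lesssim\eta B .
\]
\end{lemma}
\begin{proof}
For the first bound, write
\[
g(z)-g(z')=\sum_i\chi_i(z)(g_i(z)-g_i(z'))+\sum_i(\chi_i(z)-\chi_i(z'))g_i(z').
\]
For the second, fix $z'$ and let $F=\sum_i(\chi_i-\chi_i(z'))g_i$, so that $|F|\le\eta B|\cdot-z'|^\alpha$. The function to be estimated equals $P_sF-\sum_i(\chi_i-\chi_i(z'))P_sg_i$. The increment of the last sum between $z'$ and $z$ is at most $\eta Bd^\alpha$, where $d=|z-z'|$. If $d\ge\sqrt s$, then $|P_sF(z)|+|P_sF(z')|\lesssim\eta Bd^\alpha$. Otherwise $|\nabla P_sF|\lesssim\eta Bs^{(\alpha-1)/2}$ on the segment $[z',z]$.
\end{proof}

If the $\chi_i$ take values in $[0,1]$, have disjoint supports and are $\ell^{-1}$-Lipschitz, then one can take $\eta=2\ell^{-\alpha}$.

\begin{lemma}\label{lem:cell}
The function $\sigma$ is continuous on $\{0\le b\le a\}$, and $\sigma(a,b)\simeq a^{2/(1-\alpha)}$. Let $U$ be a smooth stationary random field on $\RR^2$, bounded by a deterministic constant, such that $\nabla U(0)$ and $\Delta U(0)$ are square integrable. If $\cN_{a,b}(U)\le\nu$ almost surely, then
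\[
\sigma(a,b)\big(\EE|\nabla U(0)|^2\big)^p\le\nu^{\frac2{1-\alpha}}\,\EE|\Delta U(0)|^2 .
\]
\end{lemma}
\begin{proof}
Splitting $\psi=P_s\psi+(\psi-P_s\psi)$ gives
\[
\|\nabla\psi\|_{L^2}\lesssim s^{(\alpha-1)/2}[\psi]_\alpha+s^{1/2}\|\Delta\psi\|_{L^2}.
\]
Optimising in $s$ shows that $\sigma(1,0)>0$. The first sentence of the lemma now follows from $a[\psi]_\alpha\le\cN_{a,b}(\psi)\le2a[\psi]_\alpha$ and $|\cN_{a,b}(\psi)-\cN_{a',b'}(\psi)|\le(|a-a'|+2|b-b'|)[\psi]_\alpha$.

If the $L^2$ norms in \eqref{eq:sigma} are read as averages over a period, the quotient is invariant under dilations. Take $\chi\in C_c^\infty((0,1)^2;[0,1])$, and let $\psi$ be the $\ell$-periodic extension of $\chi(\cdot/\ell)U$. Lemma~\ref{lem:patch} gives $\cN_{a,b}(\psi)\le\nu+O(\ell^{-\alpha})$. Apply the definition of $\sigma$ to $\psi$, take expectations, use Jensen's inequality, and let $\ell\to\infty$. We obtain
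\[
\sigma(a,b)\big(\|\chi\|_{L^2}^2\EE|\nabla U(0)|^2\big)^p\le\nu^{\frac2{1-\alpha}}\|\chi\|_{L^2}^2\EE|\Delta U(0)|^2 .
\]
Now let $\chi\uparrow1$.
\end{proof}

To keep track of the exact constant, we need a band-pass filter that barely increases the H\"older seminorm. For $A\ge2$, let
\[
\Pi_A=P_{1/A}\,\frac1{\log A}\int_A^{A^2}(1-P_s)^2\,\frac{\dd s}s .
\]
Its symbol takes values in $[0,1]$ and equals $|n|^4$ times a Schwartz function.

\begin{lemma}\label{lem:filter}
If $[g]_\alpha\le1$ on $\RR^2$, then $[\Pi_Ag]_\alpha\le\nu_A:=1+C/\log A$, with $C$ independent of $A$. Moreover, $\Pi_Ag$ and $\nabla\Pi_Ag$ are bounded by a constant depending only on $A$ and $\alpha$.
\end{lemma}
\begin{proof}
The function $(1-P_s)^2g=g-2P_sg+P_{2s}g$ is $O(s^{\alpha/2})$, which gives the last claim. Its increment over a distance $d$ is also at most $d^\alpha+Cds^{(\alpha-1)/2}$. Use the first bound for $s\le d^2$ and the second for $s>d^2$. The integral in $\dd s/s$ is then at most $d^\alpha(\log A+C)$. Finally, $P_{1/A}$ does not increase $[\cdot]_\alpha$.
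\end{proof}

We close with an observation on $\sD$:
\begin{equation}\label{eq:two}
x\in\sD\ \Longrightarrow\ \exists\,t_1,t_2\in(0,T):\quad f(v(t_i,x))\ne0,\quad f'(v(t_1,x))\neq f'(v(t_2,x)).
\end{equation}
Indeed, $I=v((0,T),x)$ is a non-trivial interval, and $f'=0$ on the interior of $I\cap\{f=0\}$. If $f'$ were constant on $I\cap\{f\ne0\}$, it would take at most two values on a dense subset of $I$, and would be constant on $I$. In particular, $\sigma_v>0$ on $\sD$.

\subsection{Lower bound on the probability}
\begin{proposition}\label{prop:lower}
Let $\rho\in\sA$ be bounded. Suppose that, for almost every $x$, we have $(\rho(x)-1)f''(v(t,x))=0$ for all $t$. Then $\limsup J_\eps\le\int\sigma_v\rho^p$.
\end{proposition}
\begin{proof}
Fix $\eta\in(0,1)$; constants may depend on it. Let $c_*=c^\Lambda-c$, so that $c_*/L\to1$.

\smallskip\noindent\emph{Step 1: the oscillation.}
Divide $\TT$ into squares $Q$ of side $1/\lceil M/L\rceil$. Let $x_Q$ be the centre of $Q$ and $\rho_Q$ the average of $\rho$ on $Q$. Put $a_Q=a(x_Q)+\eta$ and $b_Q=b(x_Q)+\eta$. By continuity and compactness, we can choose zero-mean profiles $\psi_Q\in C^\infty(\TT)$, each a multiple of a member of a fixed finite family, such that
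\[
\cN_{a_Q,b_Q}(\psi_Q)=1,\qquad\|\Delta\psi_Q\|_{L^2}^2\le(\sigma(a_Q,b_Q)+\eta)\|\nabla\psi_Q\|_{L^2}^{2p}.
\]
Define $\mu_Q$ by $\mu_Q^{2-2\alpha}\|\nabla\psi_Q\|_{L^2}^2=\rho_Q+\eta$. These numbers stay in a compact subset of $(0,\infty)$. Set
\[
g_Q(x)=\eps(\mu_QM)^{-\alpha}\psi_Q(\mu_QMx).
\]
Then $\cN_{a_Q,b_Q}(g_Q)=\eps$. Over a period, the average of $|\nabla g_Q|^2$ is $L(\rho_Q+\eta)$, and the average of $|\Delta g_Q|^2$ is at most $M^2L(\sigma(a_Q,b_Q)+\eta)(\rho_Q+\eta)^p$.

Let $\chi_Q$ be a smooth cutoff in the interior of $Q$, equal to $1$ outside a boundary layer of width $\sqrt L/M$, with $|\nabla^j\chi_Q|\lesssim(M/\sqrt L)^j$. Replacing $g_Q$ by $\chi_Qg_Q$, and a period by $Q$, changes the two averages by factors $1+o(1)$. For small $\eps$ we can therefore multiply $\chi_Q$ by a constant in $[0,1]$ so that $Y=\sum_Q\chi_Qg_Q$ satisfies
\begin{equation}\label{eq:exact}
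\int_Q\big(|\nabla Y|^2-c_*\rho\big)=0\qquad\text{for every }Q .
\end{equation}
We have $\|Y\|_{L^\infty}\lesssim\sqrt L/M$, $\|\nabla Y\|_{L^\infty}\lesssim\sqrt L$ and $\|Y\|_\alpha\lesssim\eps$. By Jensen's inequality,
\begin{equation}\label{eq:cost}
\limsup\frac{\|\Delta Y\|_{L^2}^2}{M^2L}\le\int_{\TT}\big(\sigma(a+\eta,b+\eta)+\eta\big)(\rho+\eta)^p .
\end{equation}
When Lemma~\ref{lem:patch} is applied to these cutoffs, its error terms are $O(\eps L^{-\alpha/2})=o(\eps)$. This remains true if the cutoffs are multiplied by a function that is bounded in $\cC^\alpha$.

\smallskip\noindent\emph{Step 2: a change of measure.}
Let $k=c_*f'(u_0)(1-\rho)$. This function has zero mean because $\rho\in\sA$. Let $\QQ$ be the law of
\[
\xi'=h+k-\Delta Y+\lambda(D)\zeta,
\]
where $\zeta$ is a zero-mean white noise. Its entropy relative to the law $\PP$ of $\xi$ is
\[
H=\frac12\|h+k-\Delta Y\|_{L^2}^2+\frac12\sum_{0<|n|<\Lambda}\big(\lambda(n)^2-1-\log\lambda(n)^2\big)=\frac12\|\Delta Y\|_{L^2}^2+o(M^2L).
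\]
Every event $E$ satisfies $-\QQ(E)\log\PP(E)\le H+\log2$. It is thus enough to prove that
\begin{equation}\label{eq:goal}
\QQ\big(\|u-v\|_{\alpha,T}\le\eps\big)\longrightarrow1,
\end{equation}
and then to let $\eta\to0$ in \eqref{eq:cost}.

\smallskip\noindent\emph{Step 3: the enhanced noise under $\QQ$.}
In what follows, $N$ is large in terms of $\eps$, and all estimates are uniform in such $N$. Let
\[
\bar X=Kh_N,\quad X'=Y_N+Z_N,\quad X=\bar X+X',\quad \bar W=|\nabla\bar X|^2-c,\quad W=|\nabla X|^2-c_N+c_*(1-\rho).
\]
Then $\xi'_N=k_N-\Delta X$. Since $h\in L^2$, the field $\nabla\bar X$ is bounded in $L^q$ for every $q<\infty$. Hence $\bar X$ is bounded in $\cC^{1-\kappa}$ and $\bar W$ is bounded in $\cC^{-\kappa}$. We have
\[
W-\bar W=W_N+2\nabla(\bar X+Y_N)\cdot\nabla Z_N+2\nabla\bar X\cdot\nabla Y_N+\big(|\nabla Y_N|^2-c_*\rho\big).
\]
Lemma~\ref{lem:stoch} bounds the first two terms. The third term can also be written as twice $\operatorname{div}(Y_N\nabla\bar X)+Y_Nh_N$. Using both expressions and Bernstein's inequality gives
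\[
\|\Delta_j(\nabla\bar X\cdot\nabla Y_N)\|_{L^\infty}\lesssim_q\sqrt L\,2^{2j/q}\min(1,2^j/M)\qquad\text{for all }2\le q<\infty .
\]
For the last term, $Y_N\to Y$ smoothly, and \eqref{eq:exact} gives
\[
\|\Delta_j(|\nabla Y|^2-c_*\rho)\|_{L^\infty}\lesssim L\min(1,2^jL/M).
\]
By Markov's inequality, on an event of probability $1-o(1)$ we therefore have
\begin{equation}\label{eq:good}
\|Z_N\|_\alpha\le\eps L^{-(1-\alpha)/8},\qquad\|X'\|_{1-s}+\|W-\bar W\|_{-s}\le M^{-s+\kappa}\quad\text{for }s\in\{\kappa,1-\beta\}.
\end{equation}
We work on this event. Note that $M^{\beta-1+\kappa}=o(\eps)$.

\smallskip\noindent\emph{Step 4: the solution under $\QQ$.}
Write $u_N=\sS(u_0,\xi'_N,c_N)=\Phi(X,y)$ and $\bar v=\sS(u_0,h_N,c)=\Phi(\bar X,\bar y)$. By \eqref{eq:y}, $y$ and $\bar y$ solve the equations of Lemma~\ref{lem:stab} with
\[
S=f(y)(k_N-k)+c_*(1-\rho)f(y)\big(f'(u_0)-f'(u_N)\big).
\]
Let $T_1\le T$ be the largest time such that $\|u_N-v\|_{\alpha,T_1}\le2\eps$. Almost everywhere on $\{\rho\ne1\}$ we have $f'(v)=f'(u_0)$ and $f''(v)=0$. The second term of $S$ is therefore $O(L\eps^2)$ on $[0,T_1]$. The first term tends to zero in every $L^q$, $q<\infty$, as $N\to\infty$. So $\|S\|_{-\kappa}=o(\eps)$.

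All error terms below are measured in $\cC^\alpha$, uniformly on $[0,T_1]$. Lemma~\ref{lem:stab} and \eqref{eq:good} give $z(t)=P_tz(0)+o(\eps)$, where $z=y-\bar y$ and $z(0)=\Phi(-X',\bar y(0))-\bar y(0)$. Thus $(X',z)$ is $O(\eps)$ in $\cC^\alpha$ and $o(\eps)$ in $L^\infty$. Since $\Phi\in C^3$, Taylor's formula yields
\[
z(0)=-f(\bar y(0))X'+o(\eps),\qquad u_N-\bar v=f(\bar v)X'+\Phi_2(\bar X,\bar y)z+o(\eps).
\]
We may replace $X'$ by $Y$ and $\bar v$ by $v$. By Lemma~\ref{lem:patch} with a single index, we may also commute $P_t$ with $f(\bar y(0))$. The result is
\[
u_N(t)-v(t)=f(v(t))Y-g(t)P_tY+o(\eps),\qquad g(t)=\Phi_2(\bar X,\bar y(t))f(\bar y(0)).
\]
The function $g(t)$ is bounded in $\cC^\alpha$. As $t\to0$ it converges to $g(0)=f(u_0)$, uniformly in $x$ and $N$. Both main terms are $o(\eps)$ in $L^\infty$, so it remains to bound their seminorms.

If $t\ge1/M$, then $P_tg_Q$ is exponentially small, because $g_Q$ has zero mean and period of order $1/M$. Lemma~\ref{lem:patch} gives $P_tY=o(\eps)$ and
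\[
[f(v(t))Y]_\alpha\le\max_Q(a_Q-\eta/2)[g_Q]_\alpha+o(\eps).
\]
If $t\le1/M$, we can replace both $f(v(t))$ and $g(t)$ by $f(u_0)$, with an error $o(\eps)$. The same lemma gives
\[
[f(u_0)(Y-P_tY)]_\alpha\le\max_Q(b_Q-\eta/2)[g_Q-P_tg_Q]_\alpha+o(\eps).
\]
Since $\cN_{a_Q,b_Q}(g_Q)=\eps$, there is an $\eta'>0$, independent of $\eps$ and $N$, such that $\|u_N-v\|_{\alpha,T_1}\le(1-\eta')\eps$ for small $\eps$. By continuity in time, $T_1=T$. Since $\QQ\ll\PP$, Theorem~\ref{th:gip} also holds under $\QQ$. Letting $N\to\infty$ proves \eqref{eq:goal}.
\end{proof}

\subsection{Upper bound on the probability}
Let $J_-=J(v)$ if $a>0$ everywhere, and $J_-=\int_\sD\sigma_v$ otherwise. In both cases $J_-\ge\int_\sD\sigma_v$. The main step is deterministic: if the high frequencies of the noise are typical, then any shift that brings the solution close to $v$ has squared norm at least $(J_--o(1))M^2L$.

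\begin{proposition}\label{prop:det}
Along a sequence $\eps\to0$, let $Z$ and $k\in\cH$ be smooth functions and let $C\in\RR$, all depending on $\eps$. Put $w=\sS(u_0,k-\Delta Z,C)$ and $W=|\nabla Z|^2-C+c^\Lambda$. Assume that
\[
\|Z\|_{L^\infty}\lesssim\frac{\sqrt L}\Lambda,\quad\|Z\|_\alpha=o(\eps),\quad\|Z\|_{1-\kappa}+\|W\|_{-\kappa}\lesssim1,\quad\|w-v\|_{\alpha,T}\le(1+o(1))\eps .
\]
If $\|k\|_{L^2}^2/(M^2L)\to j<\infty$, then $j\ge J_-$.
\end{proposition}
\begin{proof}
\emph{Step 1: reduction to a linear equation.}
Let $y=\Phi(-Z,w)$, so that $\|y-w\|_{\alpha,T}=o(\eps)$. Define
\[
r(t)=y(t)-v(t)-P_t(y(0)-u_0).
\]
Then $\|r\|_{\alpha,T}\le(1+o(1))\eps$. By \eqref{eq:y},
\[
r=\cI(f(v)k)+e,\qquad e=\cI\Big(G(Z,y)+(f(y)-f(v))k+f(y)\Gamma_1(W-c^\Lambda)-\sL v\Big).
\]
Lemma~\ref{lem:apriori} applies with $q=2$ and $R\simeq M\sqrt L$. The three terms after $G(Z,y)$ are $O(\eps R+L)=O(M^\alpha L)$ in $B_2^{-\kappa}$. By \eqref{eq:schauder},
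\[
\|e(t)\|_{B_2^{2-\kappa}}\lesssim\sqrt LM^{-1}t^{-2\omega_1}+t^{-\omega_1}+R^{1/2}+M^\alpha L .
\]
With our choice of $\kappa$, this gives, for each fixed $s>0$,
\begin{equation}\label{eq:e}
\|e(t)\|_{B_2^{2-\kappa}}\lesssim_sM^{1-2\kappa}\qquad\text{for }sM^{-2}\le t\le T .
\end{equation}

\smallskip\noindent\emph{Step 2: frequencies of order $M$.}
Fix an integer $A\ge2$. Let $\Pi$ be the filter $\Pi_A$ with every $P_s$ replaced by $P_{s/M^2}$, and let $Y=\Pi Kk$. Denote by $q(\tau,\cdot)$ the kernel of $\Pi_AP_\tau$. Since the symbol of $\Pi_A$ contains the factor $|n|^4$, the $L^1(\RR^2)$ norms of $q(\tau,\cdot)$ and $\nabla q(\tau,\cdot)$ are $O_A((1+\tau)^{-2})$. We have
\[
\Pi\cI(f(v)k)(t,x)=M^{-2}\int_0^{M^2t}\!\!\int_{\RR^2}q(\tau,z)\,(f(v)k)\Big(t-\frac\tau{M^2},x-\frac zM\Big)\dd z\dd\tau .
\]
Replacing $f(v)$ by its value at $(t,x)$ turns the right-hand side into $f(v(t,x))(Y-P_tY)(x)$. By the uniform continuity of $v$ and dominated convergence, the error is $o(M^{-2}\|k\|_{L^2})$ in $L^2$. The same argument applies to the gradient. By \eqref{eq:e}, $\|\Pi e\|_{L^2}+M^{-1}\|\nabla\Pi e\|_{L^2}\lesssim M^{-1-\kappa}$. Therefore, uniformly in $t\ge sM^{-2}$,
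\begin{equation}\label{eq:lin}
M\|\Pi r(t)-f(v(t))(Y-P_tY)\|_{L^2}+\|\nabla\Pi r(t)-f(v(t))\nabla(Y-P_tY)\|_{L^2}=o(\sqrt L).
\end{equation}
If $t\ge t_0$ for a fixed $t_0>0$, the term $P_tY$ is $O(M^{-4}\|k\|_{L^2})$ in $H^1$ and can be dropped.

The other frequencies carry little energy. With $\tau=1/(AM^2)$, the operator $1-\Pi$ is the sum of $1-P_\tau$ and an average of the operators $P_\tau(2P_{s/M^2}-P_{2s/M^2})$ with $s\ge A$. For the latter we use
\[
\|\nabla P_{s/M^2}r\|_{L^\infty}\lesssim(s/M^2)^{(\alpha-1)/2}\eps=s^{(\alpha-1)/2}\sqrt L .
\]
For the former, \eqref{eq:schauder} and \eqref{eq:e} give, for $t\ge t_0$,
\[
\|\nabla(1-P_\tau)r\|_{L^2}\lesssim\tau^{1/2}\|k\|_{L^2}+\tau^{(1-\kappa)/2}M^{1-2\kappa}\lesssim A^{-1/2}\sqrt L+o(1).
\]
Finally, $\nabla(y-r)$ is bounded in $L^2$ for $t\ge t_0$. Hence, with a constant independent of $A$,
\begin{equation}\label{eq:energy}
\limsup_{\eps\to0}\ \sup_{t\ge t_0}L^{-1/2}\|\nabla y(t)-f(v(t))\nabla Y\|_{L^2}\lesssim A^{-(1-\alpha)/2}.
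\end{equation}
Taking $A=2$ shows that $\|\nabla y(t)\|_{L^2}\lesssim\sqrt L$ for $t\ge t_0$.

\smallskip\noindent\emph{Step 3: blow-up.}
Choose $x$ uniformly at random in $\TT$, and consider the random field
\[
U_\eps(z)=ML^{-1/2}\,Y(x+z/M),\qquad z\in\RR^2 .
\]
Every derivative of $U_\eps$ has bounded second moment, uniformly in $z$ and $\eps$. Moreover, $\EE|\Delta U_\eps(0)|^2\le j+o(1)$, because the symbol of $\Pi$ lies in $[0,1]$. Along a subsequence, which we take to be the same for all $A$, the pair $(x,U_\eps)$ converges in law in $\TT\times C^\infty(\RR^2)$ to a pair $(x,U)$. We have $\EE|\Delta U(0)|^2\le j$. By the moment bound, $P_sU_\eps(z)$ converges jointly to $P_sU(z)$. Translating $U_\eps$ by $z$ amounts to moving $x$ by $z/M$, so $U$ is stationary conditionally on $x$.

Lemma~\ref{lem:filter} shows that $z\mapsto ML^{-1/2}\Pi r(t,x+z/M)$ has seminorm at most $\nu_A+o(1)$, and that it is bounded together with its gradient. We pass to the limit in \eqref{eq:lin} at rational points $z$, first for a fixed rational $t\in(0,T)$ and then for $t=s/M^2$ with $s>0$ rational. Almost surely, for all such $t$ and $s$,
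\[
|f(v(t,x))|\,[U]_\alpha\le\nu_A,\qquad|f(v(t,x))|\,\|U\|_{L^\infty}\lesssim_A1,\qquad b(x)[U-P_sU]_\alpha\le\nu_A .
\]
On $\{a(x)>0\}$, the field $U$ is thus bounded and $\cN_{a(x),b(x)}(U)\le\nu_A$. Let $\rho_A(x)=\EE[\,|\nabla U(0)|^2\mid x]$. Applying Lemma~\ref{lem:cell} conditionally on $x$ gives
\[
\int_{\TT}\sigma_v\rho_A^p\le\nu_A^{2/(1-\alpha)}j .
\]
Let $\rho\ge0$ be a weak limit point of $\rho_A$ in $L^p(\sigma_v\dd x)$ as $A\to\infty$. Since $\nu_A\to1$,
\begin{equation}\label{eq:rho}
\int_{\TT}\sigma_v\rho^p\le j .
\end{equation}
By \eqref{eq:lin}, for fixed $t>0$ the variable $f(v(t,x))\nabla U_\eps(0)$ is the sum of a bounded term and a term that vanishes in $L^2$. Its square is therefore uniformly integrable, and $L^{-1}f(v(t))^2|\nabla Y|^2$ converges weakly to $f(v(t))^2\rho_A$. Combine this with \eqref{eq:energy} and let $A\to\infty$. For every continuous $\varphi$ with compact support in
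\[
O=\{(t,x):\ 0<t<T,\ f(v(t,x))\ne0\},
\]
we obtain
\begin{equation}\label{eq:weak}
\frac1L\iint\varphi\,\frac{|\nabla y|^2}{f(v)^2}\longrightarrow\iint\varphi\rho .
\end{equation}

\smallskip\noindent\emph{Step 4: the constraints on $\rho$.}
With $\Gamma=\Gamma(Z,y)$, equation \eqref{eq:y} can be written in divergence form:
\[
e^{2\Gamma}\partial_ty-\operatorname{div}(e^{2\Gamma}\nabla y)=e^{2\Gamma}\Big(-\Gamma_2|\nabla y|^2+f(y)\big(k+\Gamma_1(W-c^\Lambda)\big)\Big).
\]
Test it against $\varphi/f(y)$, where $\varphi\in C_c^\infty(O)$. Most of the resulting terms are $o(L)$:
\begin{itemize}
\item Locally, $e^{2\Gamma}\partial_ty/f(y)$ is the time derivative of a bounded function of $(Z,y)$. It contributes $O(1)$.
\item The term containing $\nabla\varphi$ is $O(\sqrt L)$, and the term containing $\Gamma_2$ is $O(\|Z\|_{L^\infty}L)$.
\item The term containing $W$ is $O(1)$, because $\varphi e^{2\Gamma}\Gamma_1$ is bounded in $\cC^\alpha$.
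\item We have $\iint|\varphi(e^{2\Gamma}-1)k|\lesssim\|Z\|_{L^\infty}\|k\|_{L^2}\lesssim L^{3/4}$.
\end{itemize}
Since $y\to v$, $\Gamma\to0$ and $\Gamma_1\to f'(v)$ uniformly, what remains is
\[
\iint\varphi k=c^\Lambda\iint\varphi f'(v)-\iint\varphi f'(v)\frac{|\nabla y|^2}{f(v)^2}+o(L).
\]
The function $k$ has zero mean and does not depend on time. So the left-hand side vanishes whenever $\int\varphi(t,x)\dd t$ does not depend on $x$. By \eqref{eq:weak}, every such $\varphi\in C_c^\infty(O)$ satisfies
\begin{equation}\label{eq:constraint}
\iint\varphi f'(v)(1-\rho)=0 .
\end{equation}

Let $x_0\in\sD$ and take $t_1,t_2$ from \eqref{eq:two}. Choose $\varphi=\chi(x)(\theta_1(t)-\theta_2(t))$, where $\theta_i$ is a smooth probability density concentrated near $t_i$, and $\chi$ is any test function supported near $x_0$. The function $\int(\theta_1-\theta_2)f'(v)\dd t$ does not vanish near $x_0$. Hence $\rho=1$ almost everywhere near $x_0$, and so on $\sD$. By \eqref{eq:rho}, $j\ge\int_\sD\sigma_v$.

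If $a>0$ everywhere, a partition of unity gives a $\varphi\in C_c^\infty(O)$ with $\int\varphi\dd t\equiv1$. Since $f'(v)=f'(u_0)$ outside $\sD$, identity \eqref{eq:constraint} becomes $\int f'(u_0)(1-\rho)=0$. Thus $\rho\in\sA$ and $j\ge J(v)$.
\end{proof}

We now return to probabilities by means of Borell's inequality \cite{Bor}. If $\mathcal B$ is the unit ball of $\cH$ and $\PP(\mathcal G)\ge1/2$, then the complement of $\mathcal G+R\mathcal B$ has outer measure at most $e^{-R^2/2}$.

\begin{proposition}\label{prop:upper}
We have $\liminf J_\eps\ge J_-$.
\end{proposition}
\begin{proof}
Restrict $N$ to a sequence along which $u_N\to u$ on an event $\Omega_0$ of full measure. Let $\mathcal G$ be the set of distributions $\zeta$ such that $\|(1-\lambda(D))\zeta\|_{L^2}\le B\Lambda$ and such that, for infinitely many $N$,
\[
\|Z_N\|_{L^\infty}\le B\Lambda^{-1}\sqrt L,\qquad\|Z_N\|_\alpha\le B\Lambda^{\alpha-1}\sqrt L,\qquad\|Z_N\|_{1-\kappa}+\|W_N\|_{-\kappa}\le B .
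\]
By Lemma~\ref{lem:stoch} and Fatou's lemma, $\PP(\mathcal G)\ge1/2$ for a large $B$ that does not depend on $\eps$.

Let $0<j<J_-$ and $R^2=jM^2L$. We claim that, for small $\eps$, the event $\Omega_0\cap\{\|u-v\|_{\alpha,T}\le\eps\}$ does not meet $\mathcal G+R\mathcal B$. Otherwise, along a sequence $\eps\to0$, it contains a point $\xi=\zeta+k'$ with $\zeta\in\mathcal G$ and $\|k'\|_{L^2}\le R$. Choose $N$ such that the bounds above hold and $\|u_N-u\|_{\alpha,T}\le\eps^2$ at this point. Then
\[
\xi_N=k-\Delta Z_N,\qquad k=\big(k'+(1-\lambda(D))\zeta\big)_N,\qquad\|k\|_{L^2}\le R+B\Lambda=(1+o(1))R .
\]
After passing to a subsequence, this contradicts Proposition~\ref{prop:det} with $C=c_N$. Borell's inequality now gives $J_\eps\ge j$ for small $\eps$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}
The constant $c_0$ was arbitrary, which proves the last assertion of the theorem.

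\medskip\noindent(i) The function $\rho\equiv1$ always satisfies the assumptions of Proposition~\ref{prop:lower}. Combine this with Proposition~\ref{prop:upper}. The positivity follows from \eqref{eq:two}, since $\sD$ is open.

\medskip\noindent(ii) Proposition~\ref{prop:upper} gives $\liminf J_\eps\ge J(v)$.

Suppose that $v$ is not stationary. By Lemma~\ref{lem:ucp} below, $v([0,T],x)$ is a non-trivial interval for almost every $x$. If such an $x$ is not in $\sD$, then $f'$ is constant on this interval, so $f''$ vanishes there. Hence every bounded $\rho\in\sA$ satisfies the assumptions of Proposition~\ref{prop:lower}. The same is true when $f$ is affine.

It remains to see that bounded functions suffice in \eqref{eq:J}. Let $\rho\in\sA$ have finite cost. After taking a convex combination with $1$, we may assume that $\rho$ is bounded below by a positive constant. Truncating it at height $n$ changes $\int f'(u_0)\rho$ by $o(1)$. We correct this by adding $t_nf'(u_0)\mathbf 1_{\TT\setminus\sD}$ with $t_n\to0$; no correction is needed if this function vanishes almost everywhere. The resulting functions are bounded, lie in $\sA$ for large $n$, and converge to $\rho$ in $L^p$. So $\lim J_\eps=J(v)$.

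If $v$ is constant and $f'(u_0)\neq0$, then $\sigma_v$ is constant and the constraint reads $\int\rho=1$. By Jensen's inequality $\rho\equiv1$ is optimal, and (i) gives the limit.

Finally, $\sigma_v$ is bounded below by a positive constant. So $J(v)=0$ if and only if $\sD=\emptyset$ and $\int f'(u_0)=0$. In that case $v=\sS(u_0,h+f'(u_0),c+1)$. Conversely, suppose that $v=\sS(u_0,h',c')$ with $c'\ne c$. Then, for almost every $x$,
\[
(c'-c)f'(v(t,x))=h'(x)-h(x)\qquad\text{whenever }f(v(t,x))\neq0 .
\]
By \eqref{eq:two} the open set $\sD$ is null, hence empty. Since $a>0$, we get $f'(u_0)=(h'-h)/(c'-c)$, which has zero mean.

\medskip\noindent(iii) By Lemma~\ref{lem:ucp} and the assumption on $f$, the set $\sD$ has full measure. The two bounds in (i) coincide.\qed

\begin{proof}[Proof of Corollary~\ref{cor:pam}]
Here $a\ge u_0>0$, $\sD=\emptyset$, and the constraint is $\int\rho=1$. By H\"older's inequality, the infimum in \eqref{eq:J} is attained when $\rho$ is proportional to $\sigma_v^{-1/(p-1)}=\sigma_v^{\alpha-1}$.
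\end{proof}

\section{Appendix}
\begin{proof}[Proof of Lemma~\ref{lem:stab}]
Lemma~\ref{lem:apriori} with $q=\infty$ and interpolation give
\[
\|y(t)\|_s+\|\bar y(t)\|_s\lesssim t^{-(s-\alpha)/2}\qquad\text{for }\alpha\le s\le2-\kappa .
\]
Let $\omega_2=(1+2\kappa-\beta)/2$. For $\mu>0$, consider the finite quantity
\[
\|z\|_*=\sup_{t\le T_1}e^{-\mu t}\big(\|z(t)\|_\beta+t^{\omega_2}\|z(t)\|_{1+2\kappa}\big).
\]
A bar on $\Gamma_i$ means that it is evaluated at $(\bar X,\bar y)$. We split $\sL z$ into terms $F$ satisfying
\[
\|F(t)\|_{-\theta}\lesssim t^{-\omega}\big(\delta+e^{\mu t}\|z\|_*\big),
\]
with the following exponents:
\[
\begin{array}{l|c|c}
F&\theta&\omega\\\hline
(\Gamma_2-\bar\Gamma_2)|\nabla y|^2&0&2\omega_1\\
\bar\Gamma_2\nabla(y+\bar y)\cdot\nabla z&0&\omega_1+\omega_2\\
2(\Gamma_1-\bar\Gamma_1)\nabla X\cdot\nabla y&\kappa&\omega_1\\
2\bar\Gamma_1\nabla X\cdot\nabla z&\kappa&\omega_2\\
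(f(y)\Gamma_1-f(\bar y)\bar\Gamma_1)W+S&\kappa&0\\
g\prec d&1-\beta&\omega_1\\
gd-g\prec d&0&(2-\beta+\kappa-\alpha)/2
\end{array}
\]
In the last two rows, $(g,d)$ stands for $(2\bar\Gamma_1\nabla\bar y,\nabla(X-\bar X))$ and for $(f(\bar y)\bar\Gamma_1,W-\bar W)$.

The first two rows are bounds in $L^\infty$. The next three follow from \eqref{eq:bony} and $\|\Gamma_1-\bar\Gamma_1\|_\beta\lesssim\|X-\bar X\|_\beta+\|z\|_\beta$, together with the same bound for $f(y)\Gamma_1$. For the last two, let $s_0=1-\beta+\kappa$. Then $\|d\|_{\beta-1}\lesssim\delta$ and $\|g\|_{L^\infty}\lesssim t^{-\omega_1}$. Moreover,
\[
\|g\|_{s_0}\lesssim\|\nabla\bar y\|_{s_0}+(1+\|\bar y\|_{s_0})(1+\|\nabla\bar y\|_{L^\infty})\lesssim t^{-(1+s_0-\alpha)/2},
\]
and \eqref{eq:bony} applies.

Every row satisfies $\theta\le1-\beta$ and $\omega+(\theta+\alpha)/2\le1$. For $s\in\{\beta,\alpha,1+2\kappa\}$ we therefore have $s+\theta<2$ and
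\[
\int_0^t(t-\tau)^{-(s+\theta)/2}\tau^{-\omega}\dd\tau\lesssim t^{(\alpha-s)/2}.
\]
For $s=\beta$ and $s=1+2\kappa$, this is better than the weight in $\|\cdot\|_*$ by a factor $t^{(\alpha-\beta)/2}$. After inserting $e^{-\mu(t-\tau)}$, the weighted integrals thus tend to zero as $\mu\to\infty$, uniformly in $t$. Duhamel's formula gives $\|z\|_*\le C\delta+\frac12\|z\|_*$ for a large $\mu$, so $\|z\|_*\lesssim\delta$. The case $s=\alpha$ now proves the lemma.
\end{proof}

\begin{lemma}\label{lem:ucp}
If $v$ is not stationary, then the set $E=\{x:\ v(\cdot,x)\text{ is constant}\}$ has measure zero.
\end{lemma}
\begin{proof}
We use two facts about a continuous solution $w\in H^1_{\rm loc}$ of $\sL w=Vw$ on $(0,T')\times\TT$, where $V\in L^\infty_tL^2_x$. Let $t_0\in(0,T')$ and $Q_r=(t_0-r^2,t_0)\times B(x_0,r)$.
\begin{enumerate}
\item[(a)] For small $r$, we have $\sup_{Q_r}w^2\lesssim r^{-4}\iint_{Q_{2r}}w^2$; see \cite{AS}.
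\item[(b)] If $\iint_{Q_r}w^2=O(r^n)$ for every $n$, then $w(t_0,\cdot)\equiv0$. This follows from \cite[Theorems 1 and 2]{KT} and the weak unique continuation property stated after them. The smallness required there holds after rescaling, since $\|V\|_{L^2(Q_r)}\lesssim r$.
\end{enumerate}
We argue as in the elliptic case \cite{dFG}. Suppose that $|E|>0$, and let $x_0$ be a density point of $E$. For $0<\tau<T$, the function $w(t)=v(t+\tau)-v(t)$ solves $\sL w=Vw$ on $(0,T-\tau)$ with $|V|\lesssim1+|h|$, and it vanishes for $x\in E$. By (a),
\[
\iint_{Q_r}w^2\lesssim\frac{|B(x_0,r)\setminus E|}{r^2}\iint_{Q_{2r}}w^2=o(1)\iint_{Q_{2r}}w^2\qquad(r\to0).
\]
Iterating this bound verifies the assumption of (b). Since $t_0$ and $\tau$ are arbitrary, $v$ is stationary.
\end{proof}

\end{document}
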